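# The Alon–Wei conjecture holds for all large regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon and Wei conjectured that every $d$-regular graph on $n$ vertices has a spanning subgraph in which each degree $0,\dots,d$ occurs $n/(d+1)$ times, up to an additive error of $2$. We prove this for all sufficiently large $n$, with no restriction on $d$. Our error is $1+o(1)$, which is asymptotically best possible.

## 1. Introduction

All graphs are simple. Let $m(H,k)$ be the number of vertices of degree $k$ in $H$. Alon and Wei [1, Conjecture 1.1] conjectured that every $d$-regular graph on $n$ vertices has a spanning subgraph $H$ with
$$\Big|m(H,k)-\frac n{d+1}\Big|\le 2\qquad(0\le k\le d).\tag{1}$$
They obtained error $o(n/d)$ when $d^3\log n=o(n)$. They also asked whether (1) holds with some absolute constant in place of $2$. The best previous results are as follows.

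* Fox, Luo and Pham [6] obtained error $o(n/d)$ for $d=o(n/\log^{12}n)$. Montgomery, Pokrovskiy and Sudakov [11] extended this to all $d=o(n)$.
* Ma and Xie [10] obtained error $2d^2$ for all $n$ and $d$. They proved (1) for $d=3$, as did Lužar, Przybyło and Soták [9].
* Cao, Tang and Wu [3] obtained error $1$ for $2\le d\le n^{1/12-\varepsilon}$ and large $n$.
* For $d^{1.24}\ge n$ and large $n$, Alon and Wei [1] obtained the one-sided bound $m(H,k)\le\lceil n/(d+1)\rceil+2$.

We obtain the asymptotically optimal error for every $d$.

**Theorem 1.** *For every $\varepsilon>0$ there is $n_0$ such that, for all $d$, every $d$-regular graph $G$ on $n\ge n_0$ vertices has a spanning subgraph $H$ with*
$$\Big|m(H,k)-\frac n{d+1}\Big|\le 1+\varepsilon\qquad(0\le k\le d).$$

So the conjecture holds for all but finitely many regular graphs. It follows that (1) holds for *every* regular graph with an absolute constant in place of $2$, which answers the question above.

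The constant $1$ cannot be lowered. If $G$ is a perfect matching and $n/2$ is odd, then $m(H,1)$ is even and so differs from $n/2$ by at least $1$. Further examples are in [1].

We do not compute $n_0$. The second conjecture of [1], on graphs of given minimum degree, follows for large regular graphs. We do not address it for other graphs.

**Method.** We start from the random threshold subgraph of Frieze, Gould, Karoński and Pfender [7]. Its cumulative degree counts have a dominant linear fluctuation, which we reduce by conditioning on a rare event. The remaining fluctuation has strong cancellation over intervals.

For $d$ up to slightly beyond $\sqrt n$, this lets us correct the counts by switching the edges of a matching. Such switches were used in [3], with edges of two diagonals of degree types. We use a whole band of types, and our estimates must be sharp up to small factors.

For larger $d$ we first make sure that there are enough vertices of very small and very large degree. We then correct all degrees through a small reserved vertex set. Reserved sets appear in [1, 11], and corrections directed away from the extreme degrees appear in [11]. Here we arrange that the reserved vertices receive pairwise distinct degrees.

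## 2. Notation and tools

Assume $d\ge1$, and put
$$D=d+1,\qquad q=n/D,\qquad \theta=D/q,\qquad \ell(k)=\min(k,D-k).$$
Write $F_k(H)=\#\{v:d_H(v)<k\}$. Throughout, $n$ is large. Asymptotic notation refers to $n\to\infty$ and is uniform in the graph and in all indices. We write $a\asymp b$ if $a/b$ lies between two positive absolute constants.

For a random variable $X$ and a number $B>0$, write $X\prec B$ if
$$\|X\|_p\le p^CB\quad\text{for all }p\ge\log n,$$
where $C$ is an absolute constant. This relation is preserved by sums, by products of boundedly many factors, and by maxima of $n^{O(1)}$ variables. By Markov's inequality it implies
$$\mathbb P(|X|>ep^CB)\le e^{-p}\qquad(p\ge\log n).\tag{2}$$
Conversely, suppose that $|X|\le n^{O(1)}B$ always, and that for each $\lambda\ge\log^2n$ we have $|X|\le\lambda^{O(1)}B$ outside an event of probability $n^{O(1)}e^{-\lambda}$. Then $X\prec B$, as one sees by taking $\lambda=p^3$.

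We use four known results.

* **Moment Efron–Stein inequality** [2, Theorem 2]. Let $Z$ be a function of independent variables $x=(x_w)$, and let $Z^{(w)}$ be its value after resampling $x_w$. Put $\mathcal V=\sum_w\mathbb E[(Z-Z^{(w)})^2\mid x]$. Then $\|Z-\mathbb EZ\|_p\le4\sqrt p\,\|\sqrt{\mathcal V}\|_p$ for $p\ge2$.
* **Finner's inequality** [5]. Let $f_a\ge0$ be functions of independent variables, each variable being an argument of at most $r$ of them. Then $\mathbb E\prod_a f_a\le\prod_a(\mathbb Ef_a^r)^{1/r}$.
* **Bipartite rounding** (total unimodularity). Real weights on the edges of a bipartite graph can each be rounded to their floor or ceiling so that every vertex sum is also rounded to its floor or ceiling.
* **General rounding** [1, Lemma 4.1]. Weights in $[0,1]$ on the edges of any graph can be replaced by weights in $\{0,1\}$ so that every vertex sum changes by at most $1$.

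The next two lemmas concern functions of independent variables $x=(x_w)$.

**Lemma 2.** *Let $Y_a\in[0,1]$ be at most $n^2$ functions, each variable being an argument of at most $r$ of them. Suppose $Y_a-\mathbb EY_a\prec B$, where $B\ge n^{-O(1)}$, and $\sum_a\operatorname{Var}Y_a\le\sigma^2$. Then $\sum_a(Y_a-\mathbb EY_a)\prec\sigma\sqrt r+rB$.*

*Proof.* Fix $\lambda\ge\log^2n$ and a large constant $C$. Replace $Y_a-\mathbb EY_a$ by zero when its absolute value exceeds $\lambda^CB$, and centre the result to get $X_a$. By (2), outside an event of probability $n^2e^{-\lambda}$ this changes the sum by at most $n^2e^{-\lambda}\le B$. For $|t|\le(2r\lambda^CB)^{-1}$, Finner's inequality gives
$$\mathbb Ee^{t\sum X_a}\le\prod_a(\mathbb Ee^{rtX_a})^{1/r}\le e^{rt^2\sigma^2}.$$
Hence $|\sum X_a|=O(\sigma\sqrt{r\lambda}+r\lambda^{C+1}B)$ with probability at least $1-2e^{-\lambda}$. ∎

The following argument is in the style of Chatterjee's exchangeable-pairs method [4].

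**Lemma 3.** *Let $A_e$ be events indexed by some sets $e$ of variables. Put*
$$N=\sum_e\mathbf 1_{A_e},\qquad M=\sum_e\mathbb P\big(A_e\mid(x_w)_{w\notin e}\big).$$
*Suppose that changing the variables in any one set $e$, starting from $x$, changes $N-M$ by at most $\Xi(x)$. If $\Xi\prec1$ and $M\prec B$, where $B\ge1$, then $N-M\prec\sqrt B$.*

*Proof.* Write $Z=N-M=\sum_ef_e$, where $f_e$ is the centred indicator of $A_e$ given the variables outside $e$. Let $Z_e$ be $Z$ after resampling the variables in $e$. For a positive integer $p$ we have $\mathbb E[f_eZ_e^{2p-1}]=0$. Also $\sum_e|f_e|\le|Z|+2M$. Therefore
$$\mathbb EZ^{2p}=\sum_e\mathbb E\big[f_e(Z^{2p-1}-Z_e^{2p-1})\big]\le2p\,\mathbb E\big[(|Z|+2M)\,\Xi\,(|Z|+\Xi)^{2p-2}\big].$$
Let $z,m,\xi$ be the $2p$-norms of $Z,M,\Xi$. If $z>p\xi$, Hölder's inequality gives $z^2\le2e^2p\xi(z+2m)$. So in all cases $z=O(p\xi+\sqrt{p\xi m})$. ∎

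## 3. Fluctuations of the threshold subgraph

Give the vertices of a graph $\Gamma$ independent uniform *labels* $x_v\in[0,1]$. The *threshold subgraph* $H_0$ consists of the edges $uv$ with $x_u+x_v>1$. We ignore ties, which have probability zero. Call $v$ *low* if $x_v<1/2$, and *high* otherwise.

In Lemmas 4 and 5, $\Gamma$ is any graph on at most $n$ vertices with $D/2\le d_\Gamma(v)+1\le D$ for all $v$.

Let $T_{v,1}<\dots<T_{v,d_\Gamma(v)}$ be the numbers $1-x_u$ for $u\in N(v)$. Put $T_{v,0}=0$ and $T_{v,d_\Gamma(v)+1}=1$. Then
$$d_{H_0}(v)=k\iff T_{v,k}<x_v<T_{v,k+1}.$$
A sum of $j\ge1$ consecutive spacings $T_{v,k+1}-T_{v,k}$ is distributed as $T_{v,j}$. It has mean $j/(d_\Gamma(v)+1)$ and variance $O(j/D^2)$. By Chernoff's inequality its deviation from the mean is $\prec\sqrt j/D$. In particular, the largest spacing $g$ over all vertices satisfies $g\prec1/D$.

**Lemma 4.** *For any vertex $w$ and fixed integers $k_u$, we have $\#\{u\in N(w):d_{H_0}(u)=k_u\}\prec1$.*

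*Proof.* Condition on the set of high vertices and on their labels. The degree of each low vertex now depends only on its own label, and takes any given value with probability at most $2g$. By Chernoff's inequality, the number of low vertices counted is $O(\lambda+Dg)$ with probability at least $1-e^{-\lambda}$. The high vertices are symmetric. ∎

**Lemma 5.** *Let $U\subseteq V(\Gamma)$ with $|U|\ge D/2$, and let $J\ge1$. For $v\in U$, let $I_v\subseteq\{0,\dots,d_\Gamma(v)\}$ be an interval of size at most $J$. Then*
$$\#\{v\in U:d_{H_0}(v)\in I_v\}-\sum_{v\in U}\frac{|I_v|}{d_\Gamma(v)+1}\prec\sqrt{|U|J/D}.$$

*Proof.* Let $N$ be the count. Let $Y_v$ be the probability that $d_{H_0}(v)\in I_v$ given all labels except $x_v$. This is a sum of $|I_v|$ consecutive spacings. By Lemma 2 with $r=D$, the sum $M=\sum_vY_v$ satisfies $M-\mathbb EN\prec\sqrt{|U|J/D}$.

Changing $x_w$ changes at most $D$ of the $Y_v$, each by at most $2g$. It changes $N$ by at most one plus the number of $u\in N(w)\cap U$ whose degree is within $1$ of an endpoint of $I_u$. Both bounds are $\prec1$, the second by Lemma 4. Now apply Lemma 3. ∎

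For the rest of this section and the next, $H_0$ is the threshold subgraph of the $d$-regular graph $G$. Put $\alpha(t)=\#\{v:x_v<t\}-nt$, and define $\Lambda_k$ and $R_k$ by
$$\Lambda_k=\alpha(k/D)+\alpha(1-k/D),\qquad F_k(H_0)=kq+\Lambda_k+R_k.\tag{3}$$
Note that $\Lambda_k=\Lambda_{D-k}$ and $\mathbb ER_k=0$.

**Lemma 6.** *Let $I\subseteq\{1,\dots,d\}$ be an interval, and put $J=|I|$ and $K=\max_{k\in I}\ell(k)$. Then*
$$\sum_{k\in I}R_k\prec\sqrt{qK(J+\sqrt K)}.\tag{4}$$
*Moreover, for $1\le k\le d$,*
$$R_k\prec\sqrt q\,\ell(k)^{1/4}.\tag{5}$$

*Proof.* Let $Z=\sum_{k\in I}R_k$. Fix a vertex $w$, and put $\kappa_u=d_{H_0-w}(u)+1$ for $u\in N(w)$. As a function of $t=x_w$, the variable $Z$ equals a constant plus $\varphi_w(t)+\psi_w(1-t)$, where
$$\varphi_w(t)=\sum_{k\in I}\big(\mathbf 1[t<T_{w,k}]-\mathbf 1[t<k/D]\big),$$
$$\psi_w(t)=\#\{u\in N(w):\kappa_u\in I,\ x_u<t\}-\#\{k\in I:k/D<t\}.$$

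Fix $\lambda\ge\log^2n$. For some $L=\lambda^{O(1)}$, the following hold for all $w$ outside an event of probability $n^{O(1)}e^{-\lambda}$.

1. $|DT_{w,k}-k|\le L\sqrt K$ for every $k\in I$.
2. $|Dx_u-\kappa_u|\le L\sqrt K$ whenever $u\in N(w)$ and $\kappa_u\in I$.
3. For every subinterval $I'\subseteq I$, the number of $u\in N(w)$ with $\kappa_u\in I'$ is within $L\sqrt J$ of $|I'|$.

The first two follow from the spacing estimates and from $T_{u,\kappa_u-1}<x_u<T_{u,\kappa_u+1}$. The third is Lemma 5 for $\Gamma=G-w$ and $U=N(w)$. Indeed, these $d$ vertices have degree $d-1$ in $\Gamma$, so the mean is exactly $|I'|$.

Let $W$ be the set of $t\in[0,1]$ for which $Dt$ is within $L\sqrt K$ of $[\min I,\max I]$. By item 1, $\varphi_w=O(L\sqrt K)$, and $\varphi_w$ vanishes outside $W$. By items 2 and 3 and $J\le2K$, also $\psi_w=O(L\sqrt K)$. Moreover, $\psi_w$ vanishes to the left of $W$, and to the right of $W$ it equals a constant of absolute value at most $L\sqrt J$. One of these two side intervals has length at most $K/D$. Hence, for a suitable $c_w$ independent of $t$,
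$$|\varphi_w(t)+\psi_w(1-t)-c_w|^2=O(L^2h(t)),\qquad h=K\mathbf 1_{W\cup(1-W)}+J\mathbf 1_{W'},$$
where $W'$ is a deterministic interval of length at most $K/D$.

Apply Chernoff's inequality to the numbers of labels in $W\cup(1-W)$ and in $W'$. Outside a further event of probability $O(e^{-\lambda})$, the Efron–Stein quantity satisfies
$$\mathcal V=O(L^2)\sum_w\Big(h(x_w)+\int_0^1h\Big)\le\lambda^{O(1)}qK(J+\sqrt K).$$
Thus $\mathcal V\prec qK(J+\sqrt K)$, and (4) follows.

For (5), take the interval $I$ starting at $k$ with $J=\lceil\sqrt{\ell(k)}\rceil$. It lies in $\{1,\dots,d\}$ because $J\le D-k$. By (4), the average of $R_j$ over $I$ is $\prec\sqrt{qJ}$. For each $j\in I$ we also have $R_j-R_k\prec\sqrt{qJ}$, by Lemma 5 for $F_j-F_k$ and Chernoff's inequality for $\Lambda_j-\Lambda_k$. ∎

The linear term $\Lambda_k$ can be made smaller than usual at a moderate cost in probability.

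**Lemma 7.** *Fix $0<\gamma\le1/100$ and suppose $q\ge n^{1/10}$. With probability at least $\exp(-n^{4\gamma})$,*
$$|\Lambda_k|\le n^{-\gamma}\sqrt{q\ell(k)}\qquad(1\le k\le d).$$

*Proof.* Partition $[0,1]$ into $m=O(n^{3\gamma}\log n)$ intervals $C$ with endpoints in $\frac1n\mathbb Z$, each of length at most $1/n+n^{-3\gamma}\operatorname{dist}(C,\{0,1\})$. Condition on each interval containing exactly its expected number of labels. An integer mean vector is a mode of the multinomial distribution, so this event has probability at least $(n+1)^{-m}$.

Now $\alpha(k/D)$ is a centred binomial variable with at most $2n^{-3\gamma}q\ell(k)$ trials. By Hoeffding's inequality, its absolute value exceeds $\frac12n^{-\gamma}\sqrt{q\ell(k)}$ with probability at most $2\exp(-n^\gamma/4)$. Take a union bound over $k$. ∎

## 4. Corrections along a matching

Throughout this section $q\ge n^{1/10}$.

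The *type* of an edge $uv\in E(G)$ is the multiset $\{d_{H_0-uv}(u)+1,\ d_{H_0-uv}(v)+1\}$. Its *state* is *present* if it lies in $H_0$, and *absent* otherwise. Adding an absent edge of type $\{i,j\}$ subtracts $\mathbf e_i+\mathbf e_j$ from the vector $(F_1,\dots,F_d)$. Deleting a present edge of that type adds $\mathbf e_i+\mathbf e_j$. Along a matching these effects add up.

Partition $\{1,\dots,d\}$ from left to right into *blocks*, giving the block that starts at $k$ size $\lceil\sqrt{\ell(k)}\rceil\le D-k$. If $i$ and $i'$ lie in the same or consecutive blocks, then $\ell(i)\asymp\ell(i')$, and these blocks have size $\asymp\sqrt{\ell(i)}$.

Call $(i,j)$ *admissible* if $i$ and $D-j$ lie in the same or consecutive blocks and $\ell(i)\le2q^{3/2}$.

**Lemma 8.** *There are absolute constants $c,c_0>0$ such that, with probability at least $1-\exp(-n^{c_0})$, the graph $G$ has a matching with the following property. For every admissible $(i,j)$ and each state, it contains at least $cq/\sqrt{\ell(i)}$ edges of type $\{i,j\}$ in that state.*

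*Proof.* The *time* of $v$ is $\min(x_v,1-x_v)$. It is independent of whether $v$ is low or high. Call an edge $uv$ *special* if one end is low, the other is high, and no other vertex of $N(u)\cup N(v)$ has time between the times of $u$ and $v$. Every vertex lies in at most two special edges.

Fix the type $\{i,j\}$ of an admissible pair, and a state. Let $A_{uv}$ be the event that $uv$ is special and has this type and state.

*Step 1: $\mathbb P(A_{uv})=\Omega(d^{-2}\ell(i)^{-1/2})$.* Name the indices so that $i\le j$. Put $a=i-1$, $b=d-j$ and $h=a+b\le d-1$. Admissibility gives
$$h+1\asymp\ell(i)\asymp\ell(j),\qquad |a-b|=O(\sqrt{h+1}).$$

List $W=(N(u)\cup N(v))\setminus\{u,v\}$ in order of time. Keep track of the number of high neighbours of $u$ and the number of low neighbours of $v$ listed so far. This gives a lattice walk from $(0,0)$. Each vertex increases at most one coordinate, and we call it *active* if it increases one.

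Suppose the walk visits $(a,b)$. Condition on the order of $W$ and on which of its vertices are high. With probability at least $1/(4(|W|+1)(|W|+2))$, the vertex $u$ is low, $v$ is high, and both fall, in a prescribed order, into a gap of the list where the walk is at $(a,b)$. Then $uv$ is special of type $\{i,j\}$, and the order of $u$ and $v$ determines its state. So it suffices to show that the walk visits $(a,b)$ with probability $\Omega((h+1)^{-1/2})$.

Partition $W$ into $d-1$ *units*. Each common neighbour of $u$ and $v$ is a unit. The other vertices are grouped in pairs, each with one neighbour of $u$ and one of $v$.

First suppose $h$ is bounded. The first $h$ vertices lie in distinct units with probability at least $(h+1)^{-h}$. Given this, they make any prescribed sequence of $h$ steps with probability at least $4^{-h}$. So we may assume that $h$ exceeds a large constant.

Each unit has a measure-preserving symmetry: $x\mapsto1-x$ for a singleton, and $(x,x')\mapsto(1-x',1-x)$ for a pair. It keeps the set of active times of the unit and exchanges the two step directions. Condition on the set of active times of every unit. Suppose there are at least $h$ active vertices, and let $\rho$ be the number of units contributing exactly one of the first $h$ steps. A unit contributing two steps contributes one in each direction. Thus $\rho\equiv h\pmod2$, and the difference of the coordinates after $h$ steps is a sum of $\rho$ independent uniform signs. If $\rho\ge h/20$, Stirling's formula shows that this sum equals $a-b$ with probability $\Omega(h^{-1/2})$.

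Put $t_0=h/(10(d-1))$. We make three observations.

* The number of active vertices is symmetric about $d-1$. So it is at least $h$ with probability at least $1/2$.
* The number of active vertices with time below $t_0$ has mean $h/5$. So it exceeds $h$ with probability at most $1/5$.
* Independently, each unit has probability at least $t_0$ of having exactly one active vertex, with time below $t_0$. By Chebyshev's inequality, there are fewer than $h/20$ such units with probability at most $40/h$.

Hence, with probability at least $1/5$, there are at least $h$ active vertices and $\rho\ge h/20$. This completes Step 1.

*Step 2: concentration.* Let $N=\sum_{uv}\mathbf 1_{A_{uv}}$ and $\mu=\mathbb EN$. By Step 1, $\mu=\Omega(q/\sqrt{\ell(i)})=\Omega(n^{1/40})$. Let $Y_{uv}$ be the probability of $A_{uv}$ given all labels except $x_u,x_v$, and let $M=\sum_{uv}Y_{uv}$.

The type confines $(x_u,x_v)$ to at most two rectangles, whose sides are spacings in $G-uv$. So $Y_{uv}=O(g^2)$. This remains true, with the original $g$, after any two labels are changed. Each label is an argument of at most $d^2$ of the $Y_{uv}$. Since $g\prec1/D$, we have $\sum\mathbb EY_{uv}^2\le(\log n)^{O(1)}\mu/D^2$. Lemma 2 now gives $M-\mu\prec\sqrt\mu$.

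Change the labels of two vertices $w,w'$. Then $M$ changes by $O(d^2g^2)\prec1$. An edge that enters or leaves the count $N$ has an end in $N(w)\cup N(w')$. That end is $w$, or $w'$, or a vertex whose original degree is within $3$ of $i$ or $j$. Each vertex is in at most two special edges before the change and at most two after it. By Lemma 4, the change in $N$ is therefore $\prec1$.

Lemma 3 gives $N-\mu\prec\sqrt\mu$. By (2) and a union bound, for some absolute $c_0>0$, with probability at least $1-\exp(-n^{c_0})$ we have $N\ge\mu/2$ for all the types and states in question.

*Step 3: a matching.* Fix such labels. Give the special edges independent random priorities, and keep an edge if it beats all adjacent special edges. The kept edges form a matching, and each special edge is kept with probability at least $1/3$. By Lemma 2 with $r=3$, with high probability at least a quarter of the special edges of each required type and state are kept. ∎

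For $y\in\mathbb Z^d$ and $0\le k\le d$, put
$$\Psi_k(y)=\sum_{i=1}^k(y_i-y_{D-i}).$$
Note that $\Psi_k(y)=\Psi_{d-k}(y)$.

**Lemma 9.** *Suppose the matching of Lemma 8 exists. Let $y\in\mathbb Z^d$ have even sum. Suppose that, for $1\le k\le d$,*
$$y_k=o(q),\qquad\Psi_k(y)=o\big(q\sqrt{\ell(k)}\big),$$
*and that both quantities vanish when $\ell(k)>q^{3/2}$. Then switching the states of some edges of the matching gives a graph $H_1$ with $F_k(H_1)=F_k(H_0)-y_k$ for $1\le k\le d$.*

*Proof.* Let $P_k=y_1+\dots+y_k$, and define
$$r_k=\lfloor P_k/2\rfloor-\lfloor P_{k-1}/2\rfloor,\qquad c_k=y_{D-k}-r_{D-k}.$$
Then $|r_k|\le|y_k|$ and $|c_k|\le|y_{D-k}|$. Since $P_d$ is even,
$$\Phi_k:=\sum_{i\le k}(r_i-c_i)=\lfloor P_k/2\rfloor-\lfloor(P_d-P_{d-k})/2\rfloor.$$
So $|\Phi_k|\le|\Psi_k(y)|$ and $\Phi_d=0$.

We build a $d\times d$ matrix $X$ with row sums $r_i$ and column sums $c_j$. If a block $I$ ends at $k$ and is followed by $I'$, put $\Phi_k/(|I||I'|)$ in every entry of $I\times I'$. The remaining row and column demands $r_i',c_j'$ are $o(q)$. On each block $I$ they have the same total, say $t$. On $I\times I$ put
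$$X_{ij}=\frac{r_i'+c_j'}{|I|}-\frac t{|I|^2},$$
and let all other entries be zero.

This matrix has the required sums. Its entries satisfy $X_{ij}=o(q/\sqrt{\ell(i)})$, and $X_{ij}=0$ unless $(i,D-j)$ is admissible. By bipartite rounding we may take $X$ to be integral. The size bound survives because $q/\sqrt{\ell(i)}\to\infty$ for admissible pairs.

If $X_{ij}>0$, add $X_{ij}$ absent matching edges of type $\{i,D-j\}$. If $X_{ij}<0$, delete $|X_{ij}|$ present ones. Each type is requested by at most two entries, so there are enough edges. In total $F_k$ decreases by $r_k+c_{D-k}=y_k$. ∎

The full deviation $\Lambda_k+R_k$ may be too large to remove in this way. We therefore leave behind a slowly varying part $\beta_k$, which has little effect on the individual counts.

**Lemma 10.** *Fix labels for which the left sides of (4) and (5) are, in absolute value, at most $L$ times the right sides for all $I$ and $k$, where $L\le q^{0.01}$. Then there is $y\in\mathbb Z^d$ with even sum such that*
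$$F_k(H_0)-y_k=kq+\beta_k+\omega_k\qquad(1\le k\le d),$$
*where, setting $\beta_0=\beta_D=\omega_0=\omega_D=0$:*

1. *all of $\omega_0,\dots,\omega_D$ lie in one interval of length $1$;*
2. *whenever $1\le\ell(k)\le q^{1.1}$,*
$$\beta_k-\beta_{k\pm1}=o(1),\qquad y_k=\Lambda_k+o(q),\qquad\Psi_k(y)=o\big(q\sqrt{\ell(k)}\big).$$

*Proof.* Let $J=\lceil q^{0.9}\rceil$. If $d<J$, take $\beta=0$. Otherwise partition $\{1,\dots,d\}$ into segments of sizes between $J$ and $2J$. On a segment $\{a+1,\dots,b-1\}$, let $\beta_k$ be the multiple of $\min(k-a,b-k)$ that has the same sum over the segment as $R_k$.

For $\ell(k)\le q^{1.1}$, (4) bounds the sum over the segment containing $k$, or over an adjacent segment, by $O(L\sqrt{q(\ell(k)+J)J})$. Hence
$$\beta_k=O\big(L\sqrt{q(\ell(k)+J)/J}\big)=O(Lq^{0.6}),\qquad\beta_k-\beta_{k\pm1}=O(Lq^{-0.3}).\tag{6}$$

For $k\le\min(q^{1.1},d/2)$ we claim that
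$$\sum_{i=1}^k(R_i-\beta_i)=O(L\sqrt{qkJ})=o(q\sqrt k).\tag{7}$$
Complete segments contribute zero. What remains is an interval of at most $\min(k,2J)$ indices, and we bound its two sums by (4) and (6). If $d<J$, (7) follows directly from (4). The same bound holds for $\sum_{i=1}^k(R_{D-i}-\beta_{D-i})$.

Put $y_k=F_k(H_0)-\lfloor kq+\beta_k\rfloor$. If the sum of the $y_k$ is odd, decrease $y_k$ by one at an index where $kq+\beta_k$ has the largest fractional part $f$. Then all $\omega_k$ lie in $[-f,1-f]$. If the sum was already even, they lie in $[-1,0]$.

Finally, $y_k=\Lambda_k+R_k-\beta_k-\omega_k$. The bound on $y_k$ follows from (5) and (6). In $\Psi_k(y)$ the $\Lambda$-terms cancel. For $k\le\min(q^{1.1},d/2)$, the $\omega$-terms contribute $O(k)=o(q\sqrt k)$, and (7) bounds the rest. For $k>d/2$ use $\Psi_k=\Psi_{d-k}$. ∎

## 5. Completion through a reserved set

Fix $0<\varepsilon<1$, and put
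$$Q=\lceil6/\varepsilon\rceil,\qquad\delta=10^{-4}/Q,\qquad\Delta=\delta\theta.$$
In this section $\theta\ge n^\gamma$ for some fixed $\gamma>0$.

Call $S\subseteq V(G)$ a *reserve* if $|S|=(\delta+o(1))D$ and every vertex $v$ has $d_S(v)=(1+o(1))\Delta$ neighbours in $S$. Given a reserve, put $G'=G-S$, $n'=n-|S|$ and $q'=(n'+1)/D$. Then
$$q'=q-\delta+o(1),\qquad d_{G'}(v)+1=\frac{n'}q+o(\theta)=\frac{n'}q\big(1+o(1/q)\big).\tag{8}$$

**Lemma 11.** *Let $S$ be a reserve, let $H$ be a spanning subgraph of $G'$, and let $\overline H=G'-E(H)$. Suppose that:*

* *(a) $F_k(H)=\min(kq,n')+o(D)$ for $0\le k\le D$;*
* *(b) $F_k(H)>kq'-1$ and $F_k(\overline H)>kq'-1$ for $1\le k\le D/3$;*
* *(c) each $s\in S$ has at least $d/3$ neighbours in $B=\{v\notin S:d/5\le d_H(v)\le4d/5\}$.*

*Then $G$ satisfies the conclusion of Theorem 1.*

*Proof.* We keep $H$ and choose the edges that meet $S$.

*Step 1: target degrees outside $S$.* Start with $t_i=\lfloor i/q'\rfloor$ for $1\le i\le n'$. Each value in $\{0,\dots,d\}$ has multiplicity within $1$ of $q'$.

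Call a set $\{jQ,\dots,jQ+Q-1\}$ contained in $[d/100,99d/100]$ a *group*. In a group, every multiplicity is $\lfloor q'\rfloor$ or $\lfloor q'\rfloor+1$, and their sum is less than $Qq'+1$. At least five of them are at most $q'+\varepsilon$. Otherwise $\lfloor q'\rfloor+1>q'+\varepsilon$, and the sum is at least $Q(\lfloor q'\rfloor+1)-4>Qq'+2$.

Rearrange the multiplicities within each group into increasing order. From now on $t_1\le\dots\le t_{n'}$ denotes the resulting sequence. Each $t_i$ has moved by less than $Q$, and those outside $[d/100,99d/100]$ have not moved.

It suffices to give the vertices of $G'$ the degrees $t_i$, and to give the vertices of $S$ distinct degrees, each among the first five values of a group. Every multiplicity will then lie in $[q'-1,q'+1+\varepsilon]$, which by (8) is contained in $[q-1-\varepsilon,q+1+\varepsilon]$.

*Step 2: assigning the targets.* Order $V(G')$ by increasing $H$-degree. By (a) and (8), the vertex in position $i$ has $H$-degree $i/q+o(\theta)$ and $\overline H$-degree $(n'-i)/q+o(\theta)$. Move the $\lfloor n'/4\rfloor$ vertices of smallest $\overline H$-degree to the end, in decreasing order of that degree. Every vertex moves by $o(D)$ positions, and the first quarter of the order is unaffected.

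For the vertex $v$ now in position $i$, put $f_v=t_i-d_H(v)$. Then
$$f_v=\frac i{q'}-\frac iq+o(\theta)=\Big(\frac i{n'}+o(1)\Big)\Delta.\tag{9}$$
We claim that $0\le f_v\le d_S(v)$. By (9), the lower bound needs checking only for $i<n'/200$, and the upper bound only for $i>199n'/200$. In both ranges $t_i=\lfloor i/q'\rfloor$.

For $j\le n'/4$, condition (b) with $k=\lceil j/q'\rceil$ shows that the $j$th smallest degree of $H$, and that of $\overline H$, is less than $j/q'$. Taking $j=i$ gives the lower bound. Taking $j=n'+1-i$ gives
$$d_H(v)+d_S(v)=d-d_{\overline H}(v)>d-j/q'=i/q'-1.$$
The left side is an integer, so it is at least $t_i$. This proves the claim.

By (9) we also have $f_v/d_S(v)\in[1/6,5/6]$ for $v\in B$.

*Step 3: a well-spread fractional solution.* Take independent uniform variables $\xi_s\in[0,1/12]$ for $s\in S$. Let $\bar\xi_v$ be their average over $N(v)\cap S$. Give each edge $vs$ with $v\notin S$ and $s\in S$ the weight
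$$\frac{f_v}{d_S(v)}+\mathbf 1[v\in B]\,(\xi_s-\bar\xi_v)\in[0,1].$$
Give each edge inside $S$ the weight $1/2$. The total weight at $v\notin S$ is $f_v$. By (c), the total weight $p_s$ at $s\in S$ lies in $[d/36,35d/36]$.

The vector $(p_s)$ is an affine function of $(\xi_s)$. The matrix of this function is symmetric, with diagonal entries at least $(1/3-o(1))d$ and off-diagonal entries $O(d/\Delta)$. Let $r=\lceil\log^2n\rceil=o(\Delta)$. By Gershgorin's theorem, every principal $r\times r$ submatrix has determinant at least $(D/4)^r$.

Fix $r$ vertices of $S$ and condition on the other variables $\xi_s$. By a change of variables, the $r$ values $p_s$ all lie in a given interval of length $17Qr$ with probability at most $(48\cdot17Qr/D)^r$. There are at most $(3\delta D/r)^r$ choices of the $r$ vertices, and the product of these two bounds is at most $4^{-r}$. A union bound over $O(d)$ intervals with integer endpoints lets us fix $\xi$ so that
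$$\text{every interval of length }16Qr\text{ contains }p_s\text{ for fewer than }r\text{ vertices }s.\tag{10}$$

*Step 4: separating the vertices of $S$.* We use a continuous version of the algorithm of Kalkowski, Karoński and Pfender [8], which was also adapted in [1]. Put $\eta=Qr/\Delta=o(1)$. Process the vertices of $S$ in any order, changing only weights inside $S$. Each processed vertex $s$ receives its own *centre* $c_s\in Q\mathbb Z+2$, and its total weight stays within $\eta$ of $c_s$ from then on.

When processing $s$, we allow each edge to a later vertex to change by any amount in $[-\eta,\eta]$. We allow each edge to an earlier vertex to change by any amount that keeps that vertex within $\eta$ of its centre. In both cases the allowed changes form an interval of length $2\eta$ containing $0$. So the attainable total weights at $s$ form an interval of length $(2+o(1))Qr$, which contains at least $r$ points of $Q\mathbb Z+2$.

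Over the whole process, each edge changes by at most $3\eta$. So edge weights stay in $[0,1]$, and every attainable total weight at $s$ is within $4Qr$ of $p_s$. If the centre of an earlier vertex $s'$ is attainable at $s$, then $|p_s-p_{s'}|\le8Qr$. By (10), there are fewer than $r$ such $s'$. We can therefore choose an unused attainable centre $c_s$ and make the total weight at $s$ equal to it. Since $Qr=o(d)$, this centre is the third element of a group.

*Step 5: rounding.* Apply bipartite rounding to the edges between $S$ and $V(G')$, and general rounding to the edges inside $S$. Add the edges of weight $1$ to $H$. Each $f_v$ is an integer, so each $v\notin S$ receives exactly its target degree. The degree of $s\in S$ is an integer within $2+\eta$ of $c_s$. It is therefore one of the first five values of the group of $c_s$. These groups are distinct, as required in Step 1. ∎

## 6. Proof of Theorem 1

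We may assume $\varepsilon<1$.

Suppose $q\ge n^{1/10}$, and let $\gamma>0$ be any sufficiently small constant. Apply (2) with $p=n^{5\gamma}$. Any $n^{O(1)}$ of our $\prec$-estimates then hold simultaneously, with a factor $L=n^{O(\gamma)}\le q^{0.01}$, outside an event of probability $n^{O(1)}\exp(-n^{5\gamma})$. This probability and the failure probability in Lemma 8 are both much smaller than $\exp(-n^{4\gamma})$.

Hence there are labels for which these estimates, including (4) and (5), hold together with the conclusions of Lemmas 7 and 8. Call such labels *$\gamma$-good*. Fix one such constant $\gamma\le1/100$. There are three cases.

### Case 1: $\theta\le n^\gamma$

Since $n=q^2\theta$, we have $q\ge n^{0.49}$ and $D\le q^{1.1}$. Take $\gamma$-good labels. Then $|\Lambda_k|\le n^{-\gamma}\sqrt{qD}=o(q)$ for all $k$. So the vector $y$ of Lemma 10 satisfies the hypotheses of Lemma 9. The resulting graph $H_1$ satisfies
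$$|m(H_1,k)-q|\le|\beta_{k+1}-\beta_k|+|\omega_{k+1}-\omega_k|\le1+o(1)\qquad(0\le k\le d).$$

### Case 2: $\theta>n^\gamma$ and $q\ge n^{1/10}$

Let $S=\{v:|x_v-1/2|<\delta/(2q)\}$. Chernoff's inequality gives
$$|S|-\delta D\prec\sqrt D,\qquad d_S(v)-\delta d/q\prec\sqrt\theta,$$
and
$$d_{H_0}(v)-dx_v\prec\sqrt d,\qquad\#\{u\in N(v):x_u\in[\tfrac14,\tfrac34]\}-\tfrac d2\prec\sqrt d.\tag{11}$$

Conditional on $S$, the graph $H_0-S$ is distributed as the threshold subgraph of $G'$. Indeed, the increasing map that closes the gap in the range of the remaining labels and rescales it to $[0,1]$ commutes with $x\mapsto1-x$. When $S$ is a reserve, (8) shows that the conditional mean of $F_k(H_0-S)$ is $\min(kq,n')+o(D)$. By Lemma 5, the deviation from this mean is $\prec\sqrt n=D/\sqrt\theta$.

Choose $\gamma'>0$ so small that the corresponding factor $L=n^{O(\gamma')}$ is also at most $n^{\gamma/4}$. Take $\gamma'$-good labels, including the estimates just listed. Then $S$ is a reserve, $H_0-S$ satisfies (a), and the errors in (11) are $o(d)$.

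Take $y$ from Lemma 10 and put $K=\lceil q\rceil=o(d)$. Define $y'\in\mathbb Z^d$ as follows:

* $y'_k=y_k$ when $\ell(k)\le K$;
* $y'_{K+1},\dots,y'_{2K}$ are as equal as possible, with sum $-\Psi_K(y)$;
* all other entries are zero.

The sum of $y'$ is $2\sum_{i\le K}y_{D-i}$, which is even. We have $|\Psi_k(y')|\le|\Psi_K(y)|$ for $K\le k\le2K$, and $\Psi_k(y')=0$ for $2K\le k\le d-2K$. Also $\Lambda_k=o(q)$ when $\ell(k)\le K$. So Lemma 9 applies to $y'$ and gives a graph $H_1$. This graph satisfies
$$|F_k(H_1)-kq|\le1+o(\ell(k))\qquad(1\le k\le d).\tag{12}$$
For $\ell(k)\le K$, this holds because the difference is $\beta_k+\omega_k$. For $\ell(k)>K$, the difference is $\Lambda_k+R_k-y'_k$, which is $o(\ell(k))$ by Lemma 7 and (5).

We check the hypotheses of Lemma 11 for $H=H_1-S$. Degrees in $H$ and $H_0-S$ differ by at most $1$, and $q=o(D)$, so (a) holds.

By (11), the vertices of $S$ have degree greater than $D/3$ in both $H_1$ and $G-E(H_1)$. Deleting $S$ only lowers the other degrees. So for $k\le D/3$,
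$$F_k(H)\ge F_k(H_1),\qquad F_k(\overline H)\ge n-F_{D-k}(H_1).$$
By (12) and (8), both are at least $kq-1-o(k)>kq'-1$. This is (b).

Finally, deleting $S$ removes at most $(\delta+o(1))d$ neighbours of each vertex. By (11), every $v\notin S$ with $x_v\in[1/4,3/4]$ lies in $B$, and (c) follows.

### Case 3: $q<n^{1/10}$

Here $\theta>n^{4/5}$. Include each vertex in $S$ independently with probability $\delta/q$. By Chernoff's inequality we can fix an outcome that is a reserve. Let $d_*$ be one more than the maximum degree of $G'$, and let $m=\lceil n^{1/4}\rceil$. By (8),
$$(n'-2m)/d_*=q+o(1)>q'.$$

Choose distinct vertices $v_1,w_1,\dots,v_m,w_m$ of $G'$ greedily, in this order. Let $v_i$ be an unchosen vertex with the fewest neighbours among the earlier $w_j$. Let $w_i$ be an unchosen vertex with the fewest neighbours among the earlier $v_j$. By averaging, each of these two numbers is at most $id_*/(n'-2m)<i/q'$.

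Let $\Gamma$ be $G'$ without the chosen vertices, and let $H_0$ now denote the threshold subgraph of $\Gamma$. Define $H\subseteq G'$ to agree with $H_0$ on $\Gamma$. An edge meeting a chosen vertex belongs to $H$ exactly when its first-chosen end is some $w_i$. Then
$$d_H(v_i)<i/q',\qquad d_{\overline H}(w_i)<i/q'.$$
This gives (b) whenever $kq'\le m$.

Now let $m/q'<k\le D/3$. All the $v_i$ have $H$-degree less than $k$. For $u\in V(\Gamma)$, let $a_u$ be its number of neighbours among the $w_i$. Then $d_H(u)=a_u+d_{H_0}(u)$ and $\sum_ua_u\le md_*$. By Lemma 5 and (2), with high probability all such $k$ satisfy
$$F_k(H)\ge m+\sum_{u\in V(\Gamma)}\frac{k-a_u}{d_*}-L\sqrt{qk}\ge k(q-o(1))-L\sqrt{qk},$$
where $L=(\log n)^{O(1)}$. Since $k/q\ge n^{1/20}$, the right side is $k(q-o(1))>kq'$. The same argument applies to $\overline H$, using the labels $1-x_u$. So (b) holds with high probability.

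By Lemma 5 and (8), with high probability $F_k(H_0)=\min(kq,n')+o(D)$ for all $k$. Passing to $H$ adds $2m$ vertices and changes the other degrees by at most $m$. As $mq=o(D)$, condition (a) follows.

By Chernoff's inequality, with high probability each $u\in V(\Gamma)$ has $d_H(u)=x_ud_\Gamma(u)+o(d)$, and each $s\in S$ has at least $d/3$ neighbours in $\Gamma$ with labels in $[1/4,3/4]$. This gives (c). Lemma 11 now applies, and Theorem 1 is proved. ∎
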